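\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\eps}{\epsilon}

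\begin{document}
\title[Bose--Einstein condensation]{Bose--Einstein condensation for the spatially inhomogeneous relativistic quantum Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Relativistic quantum Boltzmann equation, Boltzmann--Nordheim equation, Bose--Einstein condensation, Asymptotic stability, Phase mixing}

\begin{abstract}
Below the critical temperature, the equilibria of the Boltzmann equation for bosons contain a Dirac mass. To our knowledge, convergence to such an equilibrium has been proved only for spatially homogeneous and isotropic solutions. We prove it for the relativistic equation on $\T^3$, without any symmetry assumption, at every temperature up to and including the critical one. The cross section is bounded and has an arbitrarily small cut-off in the momentum transfer. Bounded, nearly homogeneous data close to the equilibrium produce global classical solutions. At every point of the torus they converge to the Bose--Einstein distribution plus a Dirac mass carrying all the excess particles. When this mass is positive, the relative entropy decays like $t^{-1}$ and the supremum of the solution grows like $t^{3/2}$, up to small losses in the exponents.
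\end{abstract}

\maketitle

\section{Introduction}
We consider a gas of identical relativistic bosons on $\T^3=\R^3/\mathbb{Z}^3$. Its distribution function $F(t,x,p)\ge0$ solves
\begin{equation}\label{eq}
\cT F:=\partial_tF+\hat p\cdot\nabla_xF=Q(F),\qquad Q(F)(p_1)=\int J(F)\,d\Lambda_{p_1},
\end{equation}
where, with $F_j=F(t,x,p_j)$,
\[
J(F)=F_3F_4(1+F_1)(1+F_2)-F_1F_2(1+F_3)(1+F_4).
\]
The collision measure $d\Lambda_{p_1}$ is defined in Section \ref{sec:not}.

\subsection{Motivations and a brief history}
At a given temperature, a Bose--Einstein distribution can hold only a limited number of particles. Escobedo, Mischler and Valle \cite{EMV} showed that the relativistic entropy maximizer puts the excess into a Dirac mass, the condensate. The basic dynamical question is whether solutions of \eqref{eq} do the same.

For spatially homogeneous and isotropic solutions of the Newtonian equation, much is known. Lu \cite{Lu1,Lu2} studied the concentration and condensation of measure solutions for hard spheres. Escobedo and Vel\'azquez \cite{EV1,EV2} proved that bounded solutions below the critical temperature blow up and condense in finite time. Cai and Lu \cite{CL1,CL2} and Luo and Liu \cite{LL} obtained strong convergence to equilibrium for a range of kernels. It is also shown in \cite{CL2} that no atom is created in finite time if the kernel vanishes fast enough at small momentum transfer. Condensation in infinite time was studied for related homogeneous models in \cite{EM,BDM}. All these results concern an equation in one energy variable.

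Without isotropy, the known global regular solutions lie above the critical temperature. Li and Lu \cite{LiLu} treated the homogeneous equation at high temperature. Bae, Jang and Yun \cite{BJY} proved the stability on $\T^3$ of the relativistic equilibria $1/(e^{ap^0+c}-1)$ with $c>-a$, and left aside the singular case $c=-a$. Newtonian results near bounded equilibria are in \cite{OW,Li}. For large inhomogeneous data, Arkeryd and Nouri \cite{AN1} constructed local solutions for bounded kernels which vanish at small momentum transfer. In \cite{AN2} they studied a different, two-component model, in which the condensate is present from the start and obeys its own equation. As noted in \cite{OW}, the results on condensation for the Boltzmann equation itself are confined to homogeneous solutions, and we know of no later exception.

In this paper we prove condensation for inhomogeneous and anisotropic solutions of \eqref{eq}. Our cross sections are smooth relativistic counterparts of the cut-off kernels of \cite{AN1}.

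\subsection{Notations}\label{sec:not}
All physical constants equal $1$. We put $p^0=\sqrt{1+|p|^2}$, $\hat p=p/p^0$ and $p^\mu=(p^0,p)$. The relative momentum is
\[
g(p,q)=\sqrt{|p-q|^2-(p^0-q^0)^2}\le|p-q|,\qquad g(p,q)^2+4\le4p^0q^0 .
\]
A collision is a quadruple with $p_1^\mu+p_2^\mu=p_3^\mu+p_4^\mu$. We write $g=g(p_1,p_2)=g(p_3,p_4)$. The two momentum transfers are $g'=g(p_1,p_3)=g(p_2,p_4)$ and $g''=g(p_1,p_4)=g(p_2,p_3)$, and $g^2=g'^2+g''^2$. The collision measure is
\begin{equation}\label{measure}
d\Lambda_{p_1}=\frac{2(g^2+4)\,\sigma}{p_1^0p_2^0p_3^0p_4^0}\,\delta^{(4)}(p_1^\mu+p_2^\mu-p_3^\mu-p_4^\mu)\,dp_2dp_3dp_4
=\frac{g\sqrt{g^2+4}}{p_1^0p_2^0}\,\sigma\,dp_2\,dw .
\end{equation}
The second form uses the center-of-momentum direction $w\in\mathbb S^2$ (see \cite{Strain}), for which
\begin{equation}\label{p4}
p_4^0=\frac{p_1^0+p_2^0}2-\frac{g}{2\sqrt{g^2+4}}\,(p_1+p_2)\cdot w .
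\end{equation}
The measure $d\Lambda=d\Lambda_{p_1}dp_1$ is Lorentz invariant. It is also invariant under $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$. We set $\Delta\varphi=\varphi_3+\varphi_4-\varphi_1-\varphi_2$, and we denote by $\cN=\operatorname{span}\{1,p,p^0\}$ the five-dimensional space of collision invariants.

\subsection{Hypothesis on the collision kernel}
The cross section $\sigma=\sigma(g',g'')=\sigma(g'',g')\ge0$ is smooth, and bounded together with all its derivatives. For some $g_0>0$ it satisfies
\begin{equation}\label{sigma}
\sigma>0\iff\min(g',g'')>g_0,\qquad\liminf_{g\to\infty}\int_{\mathbb S^2}\sigma\,dw>0 .
\end{equation}
The constant $g_0$ may be arbitrarily small. The main example is the hard-ball cross section $\chi(g')\chi(g'')$, where $\chi$ is a smooth step function.

\subsection{Global equilibria and the relative entropy}
Fix an inverse temperature $a>0$, a momentum $U\in\R^3$ and a condensate density $\rho\ge0$. Put
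\[
\omega(p)=a\,(U^0p^0-U\cdot p-1)\in\cN,\qquad m(p)=\frac1{e^{\omega(p)}-1}.
\]
Then $\omega\approx|p-U|^2$ near $U$, and $\omega\approx p^0$ at infinity. The equilibrium that we study is the measure
\[
m(p)\,dp+\rho\,\delta_U .
\]
It is at the critical temperature if $\rho=0$ and below it if $\rho>0$. With $\mathsf s(F)=(1+F)\log(1+F)-F\log F$, we define
\[
\cB(F|M)=\mathsf s(M)-\mathsf s(F)+\mathsf s'(M)(F-M)=\int_M^F\frac{F-y}{y(1+y)}\,dy,\qquad H(F)=\iint\cB(F|m)\,dxdp .
\]
The integral formula gives
\begin{equation}\label{breg}
z-1-\log z\le\cB(F|M)\le\frac{(F-M)^2}M,\qquad z=\frac{1+F}{1+M}.
\end{equation}
Since $\mathsf s'(m)=\omega$ is a collision invariant, $H$ decreases along solutions. Mass concentrated at $U$ does not contribute to $H$.

\subsection{Spaces}
Let $B_s$ be the closed ball of radius $s$ centered at $U$. We fix $0<r\le g_0/6$ such that $\omega\le1/10$ on $B_{2r}$. We call $\cC=B_r$ the \emph{core} and $\Omega=\{|p-U|\ge r\}$ the \emph{thermal region}.

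Fix an integer $N\ge3$ and $0<\eps\le1/400$, and put $\kappa=1-\eps$. The norm of $H^l(\T^3)$ is written $|\cdot|_l$. We only use $l\in\{0,N\}$, for which $|uv|_l\le C|u|_N|v|_l$. For functions on $\T^3\times\Omega$ we set
\[
\|f\|^2=\int_\Omega\frac{|f|_N^2}{m(1+m)}\,dp,\qquad\|f\|_{\infty,l}=\sup_\Omega e^{\kappa\omega}|f|_l ,
\]
so that $\|f\|\le C\|f\|_{\infty,N}$. Let $X$ be the space of continuous maps $F:\R^3\to H^N(\T^3)$ with $\|F\|_X=\sup_{\R^3}e^{\kappa\omega}|F|_N<\infty$. For any quantity $Z$, we write $\overline Z=\int_{\T^3}Z\,dx$ and $\widetilde Z=Z-\overline Z$.

Constants $c,C>0$ depend only on $\sigma,a,U,\rho,N,\eps$. Any further dependence is shown by a subscript.

\subsection{Main results}
\begin{theorem}\label{main}
There is $\delta>0$, and for every $A\ge1$ there is $\eta>0$, with the following property. Let $0\le F_0\in X$ have the mass, momentum and energy of $m+\rho\delta_U$:
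\begin{equation}\label{cons}
\iint F_0\,\ell\,dxdp=\int m\,\ell\,dp+\rho\,\ell(U)\qquad\text{for all }\ell\in\cN .
\end{equation}
Suppose that
\begin{equation}\label{data}
H(F_0)\le\delta^2,\qquad\|F_0-m\|_{\infty,N}\le\delta,\qquad\Fb_0\le A,\qquad\|\Ft_0\|_X\le\eta .
\end{equation}
Then \eqref{eq} has a unique global classical solution $F\ge0$ which is bounded in $X$ on bounded time intervals. It has the following properties.
\begin{enumerate}
\item For every bounded continuous function $\psi$ on $\R^3$,
\[
\lim_{t\to\infty}\ \sup_{x\in\T^3}\Big|\int F(t,x,p)\psi(p)\,dp-\int m\psi\,dp-\rho\,\psi(U)\Big|=0 .
\]
\item The thermal cloud converges strongly:
\[
H(F(t))+\|F(t)-m\|_{\infty,0}^2\le C(1+t)^{-1+6\eps},\qquad\lim_{t\to\infty}\iint_{|p-U|\ge t^{-1/2+4\eps}}|F-m|\,dxdp=0 .
\]
\item We have $\sup F(t)\le C_A(1+t)^{3/2}$. If $\rho>0$, then for large $t$
\[
\sup F(t)\ge c\,t^{3/2-9\eps},\qquad H(F(t))\ge c_A\,t^{-1}.
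\]
\end{enumerate}
\end{theorem}

\begin{remark}
Smooth positive data as in the theorem exist for all $a$, $U$ and $\rho$. For small $s$, take $1/(e^{\omega+s^2}-1)$ and add any smooth nonnegative function of mass $\rho$ supported in $B_s$. Then restore \eqref{cons} by a smooth correction of size $O(s)$ with compact support in $\Omega$. The result has $H=O(s^2)$. Every nonnegative datum which is close enough to it in $X$ and satisfies \eqref{cons} is covered as well.
\end{remark}

\begin{remark}
The theorem is perturbative, and the admissible spatial fluctuation $\eta$ depends on $A$. Our proof needs $g_0>0$ and a bounded cross section, so the cross section $g\sin\theta$ of \cite{BJY} is covered only after truncation. Some condition at small momentum transfer should be expected: for Newtonian hard spheres, even isotropic solutions with $\rho>0$ become unbounded in finite time \cite{EV2}. We prove nothing about the limit $g_0\to0$.
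\end{remark}

\subsection{Main difficulties and our strategy}
The solution stays at a fixed distance from $m+\rho\delta_U$ in total variation and becomes unbounded, so we cannot linearize in the core. We use instead that a collision has at most one momentum there. The equation in the core is then affine in $F$, with coefficients determined by the thermal region.

\subsubsection{Absence of a spectral gap}
The relaxation rate vanishes like $|p-U|^2$. We show that $H$ is bounded by a power of the entropy dissipation plus $\rho$ times the growth rate of the mode $p=U$. The time integral of this rate is essentially at most logarithmic, because the total mass is finite. This gives the decay of $H$. The argument is a kinetic form of the $t^{-1}\log t$ estimate for mirror descent on measures \cite{Chizat}.

\subsubsection{Collisions with the condensate}
The condensate acts on the thermal region through integrals over surfaces. These operators are not small, and they do not map $L^2$ into $L^\infty$. We show that the composition of two of them is regularizing, which is enough for the double Duhamel iteration of \cite{Guo}.

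\subsubsection{A non-integrable feedback}
Relative spatial fluctuations of the condensate are not damped out by collisions. They force the thermal region with a coefficient of size about $1/t$, and the thermal region feeds them in turn. We gain the missing power of $t$ from phase mixing, which is possible because the condensate cannot become narrower than $t^{-1/2}$. Since the solution is not assumed differentiable in $p$, both steps need a smoothing estimate in the spirit of \cite{Lions}. We derive it from the dispersion of Klein--Gordon waves.

\subsection{Outline of the paper}
Section \ref{sec:lin} contains the estimates of the collision operator. Section \ref{sec:loc} gives local existence and the pointwise bound in the thermal region. In Section \ref{sec:ent} we prove the decay of the entropy, and in Section \ref{sec:flu} we estimate the spatial fluctuation. Theorem \ref{main} is proved in Section \ref{sec:glo}.

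\section{Linearization and estimates of the collision operator}\label{sec:lin}

\subsection{Two kinds of collisions}
On the support of $\sigma$, the four momenta of a collision are at mutual distance at least $6r$. So either all of them lie in $\Omega$, or exactly one lies in $\cC$. If $p_1=q\in B_{2r}$, the other three are at distance at least $4r$ from $U$. In that case we put
\[
\rr(F)=F_2(1+F_3)(1+F_4),\qquad\bb(F)=F_3F_4-F_2(1+F_3+F_4),\qquad\cc=\bb+(1-e^{-\omega_1})\rr .
\]
These depend only on $F|_\Omega$. With $\zeta=1-(1+F)(1-e^{-\omega})=(m-F)/(1+m)$, we have
\begin{equation}\label{Jcore}
J=\rr+(1+F_1)\bb=(1+F_1)\cc+\zeta_1\rr .
\end{equation}
If $\Phi\in\cN$ is positive on $\Omega$ and $M=1/(e^\Phi-1)$, then
\begin{equation}\label{JM}
J(M)=0\ \text{ on }\Omega^4,\qquad\bb(M)=-(1-e^{-\Phi(q)})\,\rr(M).
\end{equation}
In particular $\cc(m)=0$. A prime on $J,\rr,\bb,\cc$ denotes the derivative with respect to $F$. For $f=m(1+m)\varphi$, differentiation gives
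\begin{equation}\label{linear}
J'(m)f=\Pi\,\Delta\varphi\ \text{ on }\Omega^4,\qquad\cc'(m)f=e^{-\omega_1}\rr(m)(\varphi_3+\varphi_4-\varphi_2),
\end{equation}
where $\Pi=m_3m_4(1+m_1)(1+m_2)$. Both $\Pi$ and $\rr(m)$ are comparable to $e^{-E}$, where $E=\omega_1+\omega_2=\omega_3+\omega_4$.

For a function $Z$ of the collisions with $p_1=q$, define the function $\Gamma_qZ$ on $\Omega$ by
\[
\int_\Omega(\Gamma_qZ)\,\psi\,dp=\int Z\,(\psi_2-\psi_3-\psi_4)\,d\Lambda_q .
\]
By the symmetries of $d\Lambda$,
\begin{equation}\label{Qsplit}
Q(F)(p)=\int_{\Omega^3}J(F)\,d\Lambda_p+\int_\cC\Gamma_qJ(F)\,dq\qquad\text{on }\Omega .
\end{equation}

\subsection{Estimates of the linear and the nonlinear terms}
\begin{lemma}\label{marg}
For $\lambda>0$, $\psi\ge0$ and every $p_1$,
\[
\int\psi_2\,d\Lambda_{p_1}\le C\int\psi\,dp,\qquad\int\psi_3\,(e^{-\lambda\omega_2}+e^{-\lambda\omega_4})\,d\Lambda_{p_1}\le C_\lambda\int\frac{\psi(p)}{1+|p-p_1|}\,dp .
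\]
The same holds with $3$ and $4$ exchanged. Consequently, the one-particle marginals of $e^{-\lambda E}d\Lambda$, and those of $e^{-\lambda E}d\Lambda_q$ for $q\in B_{2r}$, have densities at most $C_\lambda e^{-\lambda\omega}$.
\end{lemma}
\begin{proof}
The first bound follows from the second form of \eqref{measure}. For the other, fix $p_3$ and set $p_4=p_2+p_1-p_3$. If $\phi$ is the angle of $p_2$ around $p_1-p_3$, then
\[
\frac{dp_2}{p_2^0p_4^0}=\frac{dp_2^0\,dp_4^0\,d\phi}{|p_1-p_3|}.
\]
The energy delta function removes one integration. We use $g^2+4\le4p_1^0p_2^0$ for the weight $e^{-\lambda\omega_2}$, and $g^2+4\le4p_3^0p_4^0$ for the weight $e^{-\lambda\omega_4}$. The density of $p_3$ is then at most $C_\lambda/|p_1-p_3|$, and $|p_1-p_3|\ge g_0$.
\end{proof}

For functions of a collision, we use the norms
\[
[Z]^2=\int_{\Omega^4}e^E|Z|_N^2\,d\Lambda,\qquad[Z]_q^2=\int e^E|Z|_N^2\,d\Lambda_q\quad(q\in B_{2r}).
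\]
Lemma \ref{marg} and the Cauchy--Schwarz inequality give
\begin{equation}\label{dual}
\Big\|\int_{\Omega^3}Z\,d\Lambda_p\Big\|\le C[Z],\qquad\|\Gamma_qZ\|+\Big|\int Z\,d\Lambda_q\Big|_N\le C[Z]_q .
\end{equation}

\begin{lemma}\label{taylor}
Let $F,G$ be bounded in $\|\cdot\|_{\infty,N}$, and let $Z=J$ on $\Omega^4$. Then $|Z(F)|_N\le Ce^{-\kappa E}$, $[Z'(F)f]\le C\|f\|$, and
\begin{align*}
[(Z'(F)-Z'(G))f]&\le C\|F-G\|_{\infty,N}\|f\|,\\
|(Z'(F)-Z'(G))f|_l&\le Ce^{-\kappa E}\|F-G\|_{\infty,N}\|f\|_{\infty,l}.
\end{align*}
The same holds for $Z=\rr,\bb,\cc$, with $[\cdot]_q$ in place of $[\cdot]$.
\end{lemma}
\begin{proof}
Every monomial of $J$ contains $F_1F_2$ or $F_3F_4$. Every monomial of $\rr,\bb,\cc$ contains $F_2$ or $F_3F_4$, and there $\omega_2\ge E-1$. So each monomial is $O(e^{-\kappa E})$. If its factor at $p_j$ is replaced by $f_j$, it is $O(e^{-\kappa(E-\omega_j)}|f_j|_l)$. Replacing a second factor by $F-G$ multiplies this bound by $\|F-G\|_{\infty,N}$. Finally, $e^Ee^{-2\kappa(E-\omega_j)}=e^{\omega_j}e^{-(2\kappa-1)(E-\omega_j)}$, and we apply Lemma \ref{marg} with $\lambda=2\kappa-1$.
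\end{proof}

Let $P$ be the orthogonal projection onto $m(1+m)\cN$ in $L^2(\Omega,dp/(m(1+m)))$.

\begin{lemma}\label{gap}
We have $\nu(p):=\frac1{m(1+m)}\int_{\Omega^3}\Pi\,d\Lambda_p\ge\nu_0>0$ on $\Omega$. For $f=m(1+m)\varphi$,
\[
\int_{\Omega^4}\Pi\,|\Delta\varphi|_N^2\,d\Lambda\ge c\,\|(I-P)f\|^2 .
\]
\end{lemma}
\begin{proof}
We have $\nu(p)\approx\int_{\Omega^3}e^{-\omega_2}d\Lambda_p$. If $p$ lies in a bounded set and $p_2$ is large, the collisions with $g'\approx g''$ have $\sigma>0$ and large $p_3,p_4$. So $\nu$ is locally bounded below. For large $p$, we take $p_2$ in a fixed ball inside $\Omega$ and use \eqref{sigma}. By Lemma \ref{marg}, the collisions with $p_3$ or $p_4$ in $\cC$ contribute only $O(1/|p|)$. Hence $\nu\ge\nu_0$.

For the second claim we may assume that $f$ is independent of $x$. In the variable $\sqrt{m(1+m)}\,\varphi$, the quadratic form is given by $4\nu$ plus integral operators. The kernel coupling $p_1$ and $p_2$ is $O(e^{-E/2})$, so it is Hilbert--Schmidt. The kernel coupling $p_1$ and $p_3$ is bounded by a multiple of the $(p_1,p_3)$-marginal of $e^{-(\omega_2+\omega_4)/2}d\Lambda$. By Lemma \ref{marg}, this marginal is bounded and symmetric, and its integral in $p_3$ is $O(1/p_1^0)$. By Schur's test, the corresponding operator is a norm limit of Hilbert--Schmidt operators. So the integral operators are compact, and it remains to show that $\Delta\varphi=0$ implies $\varphi\in\cN$.

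Fix a compact spherical shell $K$ in the interior of $\Omega$, and three very large momenta $y_1,y_2,y_3$ in orthogonal directions. For each pair $(p,y_i)$ with $p\in K$, and each pair $(y_i,y_j)$, the collisions with $g'=g''$ lie in the interior of $\Omega^4$ and have $\sigma>0$. Averaging $\varphi$ over Lorentz transformations near the identity makes it smooth and preserves $\Delta\varphi=0$ near these collisions. So we may assume that $\varphi$ is smooth.

By the Lagrange multiplier rule, $\nabla\varphi(p)-\nabla\varphi(y)$ is parallel to $\hat p-\hat y$ for each such pair $(p,y)$. Summing around the triangle $\hat y_1\hat y_2\hat y_3$, we find that $\nabla\varphi(y_i)=\mathbf b+b_0\hat y_i$ for one vector $\mathbf b$ and one scalar $b_0$. Then $\nabla\varphi(p)-\mathbf b-b_0\hat p$ is parallel to all three vectors $\hat p-\hat y_i$, so it vanishes. Thus $\varphi\in\cN$ on $K$, and $K$ was arbitrary.
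\end{proof}

\subsection{Regularity with respect to the core momentum}
\begin{lemma}\label{holder}
Let $\Phi\in\cN$ be close to $\omega$ and $M=1/(e^\Phi-1)$. Let $f=f(p)$ satisfy $\|f\|_{\infty,0}\le1$. Then $R_M(q)=\int\rr(M)\,d\Lambda_q$ is bounded in $C^2(B_{2r})$, and $R_M\ge c$. The maps
\[
q\mapsto\int\bb'(M)f\,d\Lambda_q,\qquad q\mapsto\Gamma_q\big(\bb'(M)f\big)
\]
are $\frac13$-H\"older continuous on $B_{2r}$ with constant $C\|f\|^{1-2\eps}$, the second one in the norm $\|\cdot\|$. The map $q\mapsto\Gamma_q\rr(M)$ is $\frac13$-H\"older continuous with constant $C$.
\end{lemma}
\begin{proof}
The claims on $R_M$ follow by differentiating the second form of \eqref{measure}. For the others, consider
\[
I(q)=\int\Theta(q,p_2,p_3,p_4)\,u(p_i)\,v(p_j)\,\delta^{(4)}(q^\mu+p_2^\mu-p_3^\mu-p_4^\mu)\,dp_2dp_3dp_4 ,
\]
where $i,j\in\{2,3,4\}$ and $\Theta$ is a Schwartz function containing the factor $\sigma$. We claim that $\|I\|_{C^{1/3}}\le C_\Theta\|u\|_{L^2}\|v\|_{L^2}$, where $C_\Theta$ is a Schwartz seminorm. By density we may take $u$ and $v$ smooth.

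If $i=j$, we integrate out the two other momenta $p_k,p_{k'}$. After the momentum delta function is used, the argument of the energy delta function has gradient $\pm(\hat p_k-\hat p_{k'})$. Its length is at least $g_0\max(p_k^0,p_{k'}^0)^{-3}$. We may therefore differentiate in $q$ and integrate by parts, which shows that $I$ is Lipschitz with constant $C_\Theta\|uv\|_{L^1}$.

If $i\ne j$, we expand $\Theta$ in products of Hermite functions. The coefficients decrease rapidly, so it suffices to treat one product $\theta_1(q)\theta_2(p_2)\theta_3(p_3)\theta_4(p_4)$. By Fourier inversion,
\[
I(q)=\frac{\theta_1(q)}{(2\pi)^4}\int_{\R^{1+3}}e^{\mathrm i(\tau q^0-y\cdot q)}\,W_2W_3W_4\,d\tau dy ,
\]
where each $W_k(\tau,y)$ has the form $\int e^{\pm\mathrm i(\tau p^0-y\cdot p)}\phi_k(p)\,dp$. Two of the $\phi_k$ are $\theta_iu$ and $\theta_jv$. By Plancherel's theorem, their waves are bounded in $L^2_y$ uniformly in $\tau$. The third $\phi_k$ is a Schwartz function, so its wave is $O((1+|\tau|+|y|)^{-3/2})$ by the Klein--Gordon dispersive estimate \cite[Section 7.2]{Hor}. Hence
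\[
\int(1+|\tau|+|y|)^{1/3}|W_2W_3W_4|\,d\tau dy\le C_\Theta\|u\|_{L^2}\|v\|_{L^2}\int(1+|\tau|)^{-7/6}d\tau ,
\]
which proves the claim.

Now $\bb'(M)f=\sum_{i=2}^4\Theta_if_i$, where $\Theta_i$ and its derivatives are $O(e^{-\kappa(E-\omega_i)})$. Let $\psi$ satisfy $\int_\Omega m(1+m)\psi^2\le1$. We apply the claim with $u=e^{(1+\eps)\omega/2}f$ and $v=e^{-\omega/2}\psi$. The remaining factor $\Theta_ie^{-(1+\eps)\omega_i/2+\omega_j/2}$ is $O(e^{-\eps\omega_2/2})$, with all its derivatives, where $p_2,p_3,p_4\in\Omega$ and $|\omega_2-\omega_3-\omega_4|\le1$. After multiplication by the density in \eqref{measure} and by cut-off functions equal to $1$ on the collisions concerned, it is a Schwartz function. By H\"older's inequality,
\[
\|u\|_{L^2}^2\le\Big(\int_\Omega e^\omega f^2\Big)^{1-2\eps}\Big(\int_\Omega e^{3\omega/2}f^2\Big)^{2\eps}\le C\|f\|^{2-4\eps}.
\]
This proves the statement on $\Gamma_q(\bb'(M)f)$. A constant $\psi$ gives the scalar statement. The same argument with $i=2$ and $f=M$ applies to $\rr(M)$.
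\end{proof}

\subsection{Estimates of the transport operator}
The first bound below is an elementary velocity averaging lemma, as in \cite{GLPS}.

\begin{lemma}\label{transport}
Let $\overline u=0$, and let $I$ be a time interval with left endpoint $t_0$.
\begin{enumerate}
\item If $s\le r$ and $|\chi(q)|\le1$, then
\[
\Big\|\int_{B_s}\chi u\,dq\Big\|_{L^2(I;H^N)}\le Cs\Big(\|u(t_0)\|_{L^2(B_s;H^N)}+\int_I\|\cT u\|_{L^2(B_s;H^N)}dt\Big).
\]
\item If $|I|=1$, then $\int_I\|u\|^2dt\le C\int_I\big(\|(I-P)u\|^2+\|\cT u\|^2\big)dt$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Duhamel's formula and Minkowski's inequality we may assume $\cT u=0$. We may then consider one Fourier mode $e^{-2\pi\mathrm itk\cdot\hat p}v(p)$ with $k\ne0$. By Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality,
\[
\int_\R\Big|\int e^{-2\pi\mathrm itk\cdot\hat p}\chi v\,dp\Big|^2dt\le\sup_\tau\Big(\int|\chi|^2\delta(k\cdot\hat p-\tau)\,dp\Big)\int|v|^2dp .
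\]
If $\chi$ is bounded and supported in $B_s$, the supremum is at most $Cs^2$. This proves (1).

If $\chi$ decays exponentially, the supremum is $O(1/|k|)$. So the form $\int_0^1\|P(e^{-2\pi\mathrm itk\cdot\hat p}v)\|^2dt$ is at most $\frac12\|v\|^2$ for large $k$. For each of the other $k\neq0$, this form is compact and at most $\|v\|^2$. Equality for some $v\ne0$ would put the linearly independent functions $e^{-2\pi\mathrm itk\cdot\hat p}v$, $0\le t\le1$, into a space of dimension five. Hence the form is at most $(1-c)\|v\|^2$ for all $k\ne0$, which gives (2).
\end{proof}

\section{Local existence and the thermal region}\label{sec:loc}

\subsection{Local existence}
Write $J=J^+-J^-$ for the two products which define $J$, and put
\[
D=\frac14\iint(J^+-J^-)\log\frac{J^+}{J^-}\,d\Lambda dx .
\]

\begin{proposition}\label{local}
Every $0\le F_0\in X$ generates a unique classical solution $F\ge0$, which exists as long as $\|F\|_X$ stays bounded. It preserves \eqref{cons}, the function $t\mapsto\|F(t)-m\|_{\infty,N}$ is continuous, and $H(t)=H(F(t))$ satisfies
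\begin{equation}\label{Hthm}
H(t)+\int_{t'}^tD\le H(t')\qquad(t'\le t).
\end{equation}
\end{proposition}
\begin{proof}
Each monomial of $J$ is $O(e^{-\kappa\omega_1}e^{-\kappa\omega_2})$. So $Q$ is a bounded polynomial map on $X$, by Lemma \ref{marg}. Free transport acts on $X$ by isometries. The contraction principle gives a unique mild solution, continuous in $(t,p)$ with values in $H^N$, which depends continuously on $F_0$. It is classical because $N\ge3$. Since transport also preserves $\|F-m\|_{\infty,N}$, this norm is locally Lipschitz in $t$.

We can write $Q(F)=\int F_3F_4(1+F_2)\,d\Lambda_p+bF$ with $b$ bounded. The negative part of the integral is bounded by a multiple of $e^{-\kappa\omega}\sup(e^{\kappa\omega}F^-)$, so $F^-=0$ by Gronwall's inequality. The conservation laws follow from the symmetries of $d\Lambda$. A lower bound $F\ge\lambda e^{-\omega}$ persists on bounded time intervals with a smaller $\lambda>0$, and then the usual symmetrization gives \eqref{Hthm}. The general case follows by adding $\lambda e^{-\omega}$ to $F(t')$, letting $\lambda\to0$ and using Fatou's lemma.
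\end{proof}

\subsection{The a priori assumption}
From now on $F_0$ satisfies \eqref{cons} and \eqref{data}. Until the end of Section \ref{sec:flu}, we work on an interval $[0,T_*]$ on which the solution exists and
\begin{equation}\label{boot}
\|F(t)-m\|_{\infty,N}\le\delta_1,\qquad Y:=\eta+\int_0^{T_*}\|\Ft(t)\|\,dt\le\delta .
\end{equation}
The small constants are chosen in the order $\delta_1\gg\delta\gg\eta$. The constants $c,C,C_A$ do not depend on them or on $T_*$. All time intervals are tacitly intersected with $[0,T_*]$. We put
\[
n=1+\Fb,\qquad h=\Ft/n,\qquad\text{so that}\qquad1+F=n(1+h).
\]
Conservation of mass gives $\int_{B_{2r}}n\,dq\le C$.

For $Z=J,\rr,\cc$, let $Z'_t=\int_0^1Z'(\Fb+\lambda\Ft)\,d\lambda$, so that $Z(F)-Z(\Fb)=Z'_t\Ft$. For collisions with $p_1=q\in B_{2r}$, we evaluate $n,h,\zeta$ at $q$ and set
\[
\WW u=n(1+h)\,\cc'_tu+\zeta\,\rr'_tu .
\]
By Lemma \ref{taylor}, $[\WW u]_q\le Cn(1+|h|_N)\|u\|$. The two expressions in \eqref{Jcore} give
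\begin{equation}\label{JF}
J(F)=\WW\Ft+(1+h)J(\Fb)-h\,\rr(\Fb).
\end{equation}
Let $R=\int\rr(\Fb)\,d\Lambda_q$. Then $c\le R\le C$, by \eqref{boot}. Taking the mean and the fluctuation of \eqref{JF}, we obtain on $B_{2r}$
\begin{align}
\partial_tn&=R+\beta n,\qquad\beta=\int\Big(\bb(\Fb)+\frac1n\overline{\WW\Ft}\Big)d\Lambda_q,\label{neq}\\
\cT h+\frac Rnh&=\frac1n\int\Big(\widetilde{\WW\Ft}-h\,\overline{\WW\Ft}\Big)d\Lambda_q .\label{heq}
\end{align}
The right-hand side of \eqref{heq} has $H^N$ norm at most $C(1+|h|_N)^2\|\Ft\|$. The energy estimate at fixed $q\in B_{2r}$ therefore yields
\begin{equation}\label{hbound}
|h|_N\le CY,\qquad\int_0^{T_*}\frac{|h|_N^2}n\,dt\le CY^2 .
\end{equation}
In particular $|h|\le1/2$ pointwise.

\begin{lemma}\label{ent}
We have $\int_\Omega e^{\kappa\omega}|F-m|_0^2\le CH$, $\int_\cC|\zeta|_0\le C\sqrt H$ and $\int_\cC|\zeta|_N\le C\delta$. For $0<s\le r$,
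\begin{equation}\label{mass}
\iint_{|p-U|\ge s}|F-m|\,dxdp+\Big|\int_{B_s}n\,dq-\rho\Big|\le C\Big(\frac H{s^2}+\sqrt{\frac Hs}+s\Big).
\end{equation}
\end{lemma}
\begin{proof}
On $\Omega$ we have $F,m\le Ce^{-\kappa\omega}$, so $\cB(F|m)\ge ce^{\kappa\omega}(F-m)^2$. On $\cC$, \eqref{breg} with $z=1-\zeta$ gives $\cB(F|m)\ge c\min(\zeta^2,|\zeta|)$. Note that $z=\overline z(1+h)$. If $\overline z(q)\le4$, then $|\zeta|_0^2\le C\overline\cB$. Otherwise $2\le\overline z/2\le z\le2\overline z$ for all $x$, and $|\zeta|_0\le C\overline\cB$. This gives the second bound. The third follows from $\zeta=\overline\zeta-\overline zh$ and \eqref{hbound}.

For \eqref{mass}, we use $|F-m|=(1+m)|\zeta|\le C|q-U|^{-2}(\cB+\sqrt\cB)$ on $\cC$, the Cauchy--Schwarz inequality, and conservation of mass.
\end{proof}

\subsection{The pointwise estimate}
We extend $\Pi$ to all collisions by setting $\Pi=n_1e^{-\omega_1}\rr(m)$ if $p_1\in\cC$, and by symmetry if another momentum lies in $\cC$. Then $\Pi$ depends on $t$, and $\Pi\approx n_1n_2n_3n_4e^{-E}$. For $\psi\ge0$ on $\Omega$, extended by zero to $\cC$, and $p_1\in\Omega$, define
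\[
\cK_t\psi(p_1)=\int n_2n_3n_4\Big(e^{-\eps(\omega_1+\omega_2)}\psi_2+e^{-\eps(\omega_2+\omega_4)}\psi_3\Big)d\Lambda_{p_1}.
\]

\begin{lemma}\label{KK}
We have $\cK_t1\le C$. For every $\lambda>0$ and all $t,t'$,
\[
\sup\cK_t\cK_{t'}\psi\le\lambda\sup\psi+C_\lambda\int_{|p|\le C_\lambda}\psi\,dp .
\]
\end{lemma}
\begin{proof}
The function $\cK_t1(p_1)$ is bounded and tends to zero as $|p_1|\to\infty$, uniformly in $t$. This follows from Lemma \ref{marg} and $\int_\cC n\le C$, except for the second term when $p_2\in\cC$. There \eqref{p4} gives $\int e^{-\eps\omega_4}dw\le C/p_1^0$. The collisions with large $\omega_2$ also contribute little. So, up to an error $\frac\lambda2\sup\psi$, we may assume that all the momenta in both collisions lie in a fixed ball. The constants below depend on this ball.

The truncated operator is bounded by $C(\cK^0+\int_\cC n(t,q)\cK^q\,dq)$. Here $\cK^0$ comes from the collisions in $\Omega^4$, and $\cK^q$ from those containing $q$. By Lemma \ref{marg}, $\cK^0$ has a bounded kernel and $\cK^q$ is bounded on $L^1$ and on $L^\infty$. So every product containing $\cK^0$ maps $L^1$ into $L^\infty$. It remains to treat $\cK^q\cK^{q'}$, uniformly in $q,q'\in\cC$.

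In this paragraph momenta are four-vectors, and $\langle p,q\rangle=p^0q^0-p\cdot q$. Integrating out the last momentum, we bound $\cK^q\psi(p)$ by a sum of integrals
\[
C\int\psi(p')\,\delta\big(2\langle p',\xi\rangle-\langle\xi,\xi\rangle\big)\,dp',\qquad\xi\in\{p+q,\ p-q,\ q-p\},\quad g(p,q)\ge g_0,
\]
over bounded $p'$. The delta function is carried by a regular surface $\Sigma(\xi)$, because $\langle\xi,\xi\rangle\notin\{0,4\}$. Thus $\cK^q\cK^{q'}\psi(p)$ is bounded by integrals of $\psi(p'')$ over $p'\in\Sigma(\xi)$ and $p''\in\Sigma(\xi')$, where $\xi'=\pm p'\pm q'$ and $g(p',q')\ge g_0$. Let $G=2\langle p'',\xi'\rangle-\langle\xi',\xi'\rangle$. Its derivative with respect to $p'$ in a direction $v$ is $\pm2\langle p''-\xi',v\rangle$. The tangent plane of $\Sigma(\xi)$ is the Lorentz orthogonal complement of $p'$ and $\xi$. So the tangential gradient of $G$ vanishes only if $p''-\xi'\in\operatorname{span}(p',\xi)$. Since also $\langle p''-\xi',p''-\xi'\rangle=1$, this confines $p''$ to a curve, which is a null set of $\Sigma(\xi')$.

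The parameters $p,q,q',p'$ range over a compact set. Hence the region where this gradient is at most $\lambda'$ has measure tending to zero with $\lambda'$, uniformly in the parameters. On the complement, we integrate in $p'$ first. The coarea formula then gives a bounded density in $p''$.
\end{proof}

\begin{proposition}\label{thermal}
We have $\|F(t)-m\|_{\infty,N}\le C\delta$ and $\|F(t)-m\|_{\infty,0}\le Ce^{-ct}+C\sqrt{H(t/2)}$.
\end{proposition}
\begin{proof}
Write $f=F-m=m(1+m)\varphi$ on $\Omega$, and set $\varphi=0$ on $\cC$. By \eqref{Jcore}, \eqref{linear}, \eqref{hbound} and Lemma \ref{taylor}, $J(F)=\Pi\Delta\varphi+\cR$, where
\[
|\cR|_l\le Ce^{-\kappa E}\delta_1\|f\|_{\infty,l}\ \text{ on }\Omega^4,\qquad|\cR|_l\le Ce^{-\kappa E}\big(\delta_1n(q)\|f\|_{\infty,l}+|\zeta(q)|_l\big)
\]
if the collision contains $q\in\cC$. In the equation for $\varphi$, the term with $-\varphi_1$ is a damping. Its coefficient is independent of $x$ and at least $\nu_0$. So $\psi=e^{-\eps\omega}|\varphi|_l\approx e^{\kappa\omega}|f|_l$ satisfies, by Lemma \ref{marg},
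\[
\psi(t)\le e^{-\nu_0t}\psi(0)+C\int_0^te^{-\nu_0(t-t')}\Big(\cK_{t'}\psi+\delta_1\sup\psi+\int_\cC|\zeta|_l\Big)(t')\,dt' .
\]
We insert this inequality once into the term $\cK_{t'}\psi$, and apply Lemma \ref{KK} with a small fixed $\lambda$. For small $\delta_1$, Gronwall's inequality gives
\[
\|f(t)\|_{\infty,l}\le Ce^{-ct}\delta+C\int_0^te^{-c(t-t')}\Big(\int_{\Omega\cap\{|p|\le C\}}|f|_l+\int_\cC|\zeta|_l\Big)dt' .
\]
By Lemma \ref{ent}, the bracket is at most $C\sqrt H$ for $l=0$, and at most $C(\delta+\|\Ft\|)$ for $l=N$.
\end{proof}

\section{Decay of the entropy}\label{sec:ent}

\subsection{The local equilibrium}
By the inverse function theorem, there is $\Phi(t)\in\cN$ near $\omega$ such that $M=1/(e^\Phi-1)$ satisfies $\int_\Omega(\Fb-M)\ell\,dp=0$ for all $\ell\in\cN$. This means that $P(\Fb-M)=0$. For any fixed norm on $\cN$, we have
\begin{equation}\label{Phi}
\|\Phi-\omega\|_\cN\le C\sqrt H,\qquad\|M-m\|_{\infty,0}+\|\Fb-M\|_{\infty,0}\le C\|F-m\|_{\infty,0}.
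\end{equation}
The function $\Phi$ is positive on $\Omega$, but it may be negative near $U$. We put
\[
\vartheta=1-e^{-\Phi},\qquad\dd_0=\min(1,D)^{1/2-\eps},\qquad\dd=\dd_0+\|\Ft\|\le2 .
\]

\begin{lemma}\label{diss}
We have
\[
\Big(\int_\cC\frac{[J(\Fb)]_q^2}n\,dq\Big)^{1/2}+\|\Fb-M\|+\iint_{\T^3\times\cC}|1-(1+F)\vartheta|\,dxdq\le C\dd .
\]
\end{lemma}
\begin{proof}
The integrand of $D$ is at least $J^2/\max(J^+,J^-)$. Moreover $J^\pm\le Ce^{-\kappa E}$ on $\Omega^4$, and $J^\pm\le Cne^{-\kappa E}$ if $p_1\in\cC$. Consider
\[
\mathcal I(\lambda)=\int_{\Omega^4}e^{\lambda E}|J(F)|_0^2\,d\Lambda+\int_\cC\frac{dq}n\int e^{\lambda E}|J(F)|_0^2\,d\Lambda_q .
\]
Then $\mathcal I(\kappa)\le CD$ and $\mathcal I(\kappa+\frac12)\le C$. By H\"older's inequality, $\mathcal I(1)\le C\dd_0^2$. By Lemma \ref{taylor} and \eqref{JF}, the difference $\overline{J(F)}-J(\Fb)$ is $O(\|\Ft\|)$ in $[\cdot]$ and $O(n\|\Ft\|)$ in $[\cdot]_q$. This bounds the first term, and gives $[J(\Fb)]\le C\dd$.

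Since $J(M)=0$, Lemma \ref{taylor} shows that
\[
[J'(m)(\Fb-M)]\le C\dd+C\delta_1\|\Fb-M\|.
\]
The left-hand side is at least $c\|\Fb-M\|$, by \eqref{linear} and Lemma \ref{gap}. This bounds the second term. It follows that $\|F-M\|\le C\dd$. So \eqref{Jcore} and \eqref{JM} give
\[
\int J(F)\,d\Lambda_q=R_M\big(1-(1+F)\vartheta\big)+O(n\dd).
\]
The left-hand side has norm at most $C\,\mathcal I(1)^{1/2}$ in $L^1(\T^3\times\cC)$, which bounds the third term.
\end{proof}

The next inequality replaces the spectral gap.

\begin{lemma}\label{key}
We have $H+\rho\,\Phi(U)\le C\dd^{1-\eps}$.
\end{lemma}
\begin{proof}
Let $\Psi=\Phi(F-m)-\mathsf s(F)+\mathsf s(m)$. We use \eqref{cons} with $\ell=\Phi-\omega$ to get
\[
\iint\Psi\,dxdp=H+\rho\,\Phi(U).
\]
Wherever $\Phi>0$, we have $\Psi=\cB(F|M)-\cB(m|M)\le\cB(F|M)$. On $\Omega$, \eqref{breg} bounds this by $Ce^{2\eps\omega}|F-M|$, whose integral is at most $C\dd$.

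On $\T^3\times\cC$ we have $|\Phi|\le1/5$. Let $\mathsf j=|1-(1+F)\vartheta|$. Where $\mathsf j<1/2$, we have $\Phi>0$, $M\ge4$ and $\mathsf j=|F-M|/(1+M)$. Hence $\Psi\le\cB(F|M)\le C\mathsf j^2$, and this region contributes at most $C\dd$.

The set $\{\mathsf j\ge1/2\}$ has measure at most $C\dd$. On it,
\[
\Psi\le F\Phi^++\mathsf s(m)+m\Phi^-\le C\mathsf j+\log(1+m)+m\Phi^- .
\]
Since $\log(1+m)\in L^{1/\eps}(\cC)$, the first two terms contribute at most $C\dd^{1-\eps}$. For the last, let $V$ be the volume of $\{\Phi<0\}$. On this set $\mathsf j\ge1$, so $V\le C\dd$. Suppose that $\min\Phi=-\lambda<0$. The Hessian of $\Phi$ is bounded, so $\{\Phi<0\}$ contains a ball of radius $c\sqrt\lambda$. Thus $\lambda\le CV^{2/3}$. Since $m\le C|q-U|^{-2}$, we obtain $\int m\Phi^-\le C\lambda V^{1/3}\le C\dd$.
\end{proof}

\subsection{The decay estimate}
\begin{proposition}\label{decay}
We have $H(t)+\|F(t)-m\|^2_{\infty,0}\le C(1+t)^{-1+6\eps}$. For $T\ge1$,
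\begin{equation}\label{dint}
\int_0^T\dd\,dt\le CT^{5\eps},\qquad\int_0^T\dd^{1-2\eps}dt\le CT^{7\eps},\qquad\|\dd_0\|_{L^2(T,2T)}\le CT^{-1/2+5\eps}.
\end{equation}
\end{proposition}
\begin{proof}
We may assume $1\le T\le T_*$. Put $\beta_1=-R_M\vartheta=\int\bb(M)\,d\Lambda_q$. We multiply Lemma \ref{key} by the value of $R_M\vartheta/\Phi$ at $U$, which is comparable to $1$. This gives
\[
cH\le\rho\,\beta_1(t,U)+C\dd^{1-\eps}.
\]
By \eqref{neq} and Lemma \ref{diss}, $\partial_t\log n\ge\beta\ge\beta_1-C\dd$. Since the mass is bounded, there is $q\in B_{r/T}$ with $n(T,q)\le CT^3$. As $\beta_1$ is Lipschitz in $q$ and $n(0,q)\ge1$,
\[
\int_0^T\beta_1(t,U)\,dt\le C+\int_0^T\beta_1(t,q)\,dt\le C\log(2+T)+C\int_0^T\dd\,dt .
\]
Let $L=1+\int_0^T(1+t)D\,dt$. By H\"older's inequality and \eqref{boot},
\[
\int_0^T\dd\,dt\le1+CL^{1/2-\eps}T^{2\eps},\qquad\int_0^T\dd^{1-\eps}dt\le CT^{3\eps}L^{1/2}.
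\]
Integrating \eqref{Hthm} in $t'$ and combining these estimates, we find
\[
(1+T)H(T)+L\le1+H(0)+\int_0^TH\,dt\le CT^{3\eps}L^{1/2}.
\]
Hence $L\le CT^{6\eps}$ and $H(T)\le CT^{-1+6\eps}$. Proposition \ref{thermal} gives the bound on $\|F-m\|_{\infty,0}$, and \eqref{dint} follows from H\"older's inequality.
\end{proof}

\subsection{The height of the condensate}
By Lemmas \ref{taylor} and \ref{diss}, \eqref{Phi} and Proposition \ref{decay},
\begin{equation}\label{bexp}
\big[\bb(\Fb)+\vartheta(q)\rr(M)-\bb'(M)(\Fb-M)\big]_q\le C(1+t)^{-1/2+3\eps}\dd .
\end{equation}
Accordingly we write $\beta=\beta_1+\beta_2+\beta_3$ on $B_{2r}$, with $\beta_2=\int\bb'(M)(\Fb-M)\,d\Lambda_q$. By Lemma \ref{holder},
\begin{equation}\label{beta}
\|\beta_1\|_{C^2}\le C,\qquad\|\beta_2\|_{C^{1/3}}\le C\dd^{1-2\eps},\qquad|\beta_3|\le C\mathsf e,\quad\mathsf e:=\|\Ft\|+(1+t)^{-1/2+3\eps}\dd .
\end{equation}
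By \eqref{boot} and \eqref{dint}, $\int_0^{T_*}\mathsf e\,dt\le C$.

\begin{proposition}\label{height}
On $\cC$ we have $n\le CA(1+t)^{3/2}$. For $1\le\tau\le t$, the set $\{q\in\cC:n(t,q)>\tau\}$ has measure at most $C\tau^{-9/8}$.
\end{proposition}
\begin{proof}
Fix $t$, and let $\mathsf B(t',q)=\int_{t'}^t\beta$. Put
\[
G(q)=e^{\mathsf B(0,q)}+\int_0^te^{\mathsf B(t',q)}dt' .
\]
By \eqref{neq}, $cG\le n(t,\cdot)\le CAG$ on $B_{2r}$. Let $q\in\cC$ and $|y|\le r(1+t)^{-1/2}$. By \eqref{beta} and \eqref{dint},
\[
2\mathsf B(t',q)-\mathsf B(t',q+y)-\mathsf B(t',q-y)\le Ct|y|^2+C(1+t)^{7\eps}|y|^{1/3}+C\le C .
\]
By convexity of the exponential, $n(t,q)\le CA\,(n(t,q+y)+n(t,q-y))$. We average over $y$ and use $\int_{B_{2r}}n\le C$. This proves the first claim.

For the second we may assume that $\tau$ is large. If $n>\tau$ and $|q-U|\ge\tau^{-2/5}$, then $(1+F)/(1+m)\ge c\tau^{1/5}$ for all $x$. So $\cB(F|m)\ge c\tau^{1/5}$, by \eqref{breg}. The measure in question is thus at most $C\tau^{-6/5}+CH\tau^{-1/5}\le C\tau^{-6/5+6\eps}$.
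\end{proof}

\section{Estimates of the spatial fluctuation}\label{sec:flu}

\subsection{A linear system}
We regard the solution $F$ as given. Let $V=(u,v)$, where $u$ is defined on $\T^3\times\Omega$, $v$ is defined on $\T^3\times\cC$, and $\overline u=\overline v=0$. Define
\[
\cJ V=\widetilde{J'_tu}\ \text{ on }\Omega^4,\qquad\cJ V=\widetilde{\WW u}-v\,\rr(\Fb)\ \text{ if }p_1\in\cC .
\]
By \eqref{Qsplit}, \eqref{JF} and \eqref{heq}, the pair $V=(\Ft|_\Omega,h|_\cC)$ solves
\begin{equation}\label{system}
\cT u=\int_{\Omega^3}\cJ V\,d\Lambda_p+\int_\cC\Gamma_q\cJ V\,dq+S,\qquad n\,\cT v=\int\big(\cJ V-h\,\overline{\WW u}\big)\,d\Lambda_q ,
\end{equation}
with the source
\[
S=\int_\cC h\,\Gamma_qJ(\Fb)\,dq .
\]
For given $S$, this is a linear system. It is a uniformly bounded perturbation of free transport in the norm $\|V\|_*=\|u\|+\sup_\cC|v|_N$, so it has a propagator. Also $\|S\|\le C\sup_\cC|h|_N$. Gronwall's inequality therefore gives
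\begin{equation}\label{short}
\|S(t)\|\le Ce^{Ct}\eta .
\end{equation}

\begin{proposition}\label{prop}
Every solution of \eqref{system} with $S=0$ on $[t_0,T_*]$ satisfies
\[
\int_{t_0}^{T_*}\|u\|\,dt\le C\|V(t_0)\|_* .
\]
\end{proposition}
\begin{proof}
{\bf (1) Energy estimate.} Put $\varphi=u/(m(1+m))$ on $\Omega$ and $\varphi=e^\omega v/n$ on $\cC$. Define
\[
\cE=\|u\|^2+\int_\cC e^\omega|v|_N^2\,dq,\qquad\cZ=\|u\|^2+\int_\cC\frac{|v|_N^2}n\,dq,\qquad\cD=\int\Pi\,|\Delta\varphi|_N^2\,d\Lambda .
\]
By \eqref{linear}, $\Pi\Delta\varphi$ equals $J'(m)u$ on $\Omega^4$, and equals $n\,\cc'(m)u-v\,\rr(m)$ if $p_1\in\cC$. So $\cJ V=\Pi\Delta\varphi+\cR$, where
\[
[\cR]\le C\delta_1\|u\|,\qquad[\cR]_q\le C(\delta_1n+|\zeta|_N)\|u\|+C\delta_1|v|_N .
\]
Since $|\zeta|_N\le Cn$ and $\int_\cC|\zeta|_N\le C\delta$, we get $[\cR]^2+\int_\cC n^{-1}[\cR]_q^2\,dq\le C\delta_1\cZ$.

We take the $H^N$ inner product of both equations with $\varphi$ and integrate in the momentum. By the symmetries of $d\Lambda$,
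\[
\frac12\frac{d\cE}{dt}=-\frac14\int_{\Omega^4}(\cJ V,\Delta\varphi)_N\,d\Lambda-\int_\cC\int(\cJ V,\Delta\varphi)_N\,d\Lambda_qdq+O(\delta_1\cZ).
\]
The last term comes from $h\overline{\WW u}$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{energy}
\frac{d\cE}{dt}+\frac14\cD\le C\delta_1\cZ .
\end{equation}
By Lemma \ref{gap}, $\|(I-P)u\|^2\le C\cD$. By \eqref{dual}, $\|\cT u\|^2\le C(\cD+\delta_1\cZ)$. The collisions with $p_1\in\cC$ give $\int_\cC|v|_N^2/n\le C(\cD+\|u\|^2)$, because $\varphi_1=\varphi_3+\varphi_4-\varphi_2-\Delta\varphi$. So Lemma \ref{transport}(2) yields $\int_I\cZ\le C\int_I\cD$ on every unit interval $I$, if $\delta_1$ is small. By \eqref{energy}, $\cE$ then drops by at least $c\int_I\cZ$ across $I$. On a shorter interval we use $\cZ\le\cE$. Hence
\begin{equation}\label{energy2}
\cE(t')+\int_t^{t'}\cZ\le C\cE(t)\qquad(t_0\le t\le t'\le T_*).
\end{equation}

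{\bf (2) Decay.} Let $\mathcal G=\|V(t_0)\|_*+\int_{t_0}^{T_*}\|u\|\,dt$. The second equation of \eqref{system} reads $\cT v+Rv/n=O(\|u\|)$, so $|v|_N\le C\mathcal G$. We split $\cC$ according to whether $n\le\tau$. Proposition \ref{height} gives
\[
\cE(t)\le C\tau\cZ(t)+C\mathcal G^2\tau^{-9/8}\qquad(1\le\tau\le t).
\]
Let $\cE_j=\cE(t_0+2^j)$. We average this inequality over $[t_0+2^j,t_0+2^{j+1}]$, with $\tau$ a small multiple of $2^j$. By \eqref{energy2},
\[
\cE_{j+1}\le\tfrac14\cE_j+C\mathcal G^22^{-9j/8}
\]
for large $j$. Since always $\cE\le C\mathcal G^2$, we obtain $\cE_j\le C\mathcal G^22^{-9j/8}$. By \eqref{energy2} and the Cauchy--Schwarz inequality, the integral of $\|u\|$ over $[t_0+2^j,t_0+2^{j+1}]$ is at most $C\mathcal G2^{-j/16}$. Its integral over $[t_0,t_0+2^{j_0}]$ is at most $C2^{j_0/2}\|V(t_0)\|_*$. Thus
\[
\mathcal G\le C2^{j_0/2}\|V(t_0)\|_*+C2^{-j_0/16}\mathcal G ,
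\]
and it suffices to fix $j_0$ large.
\end{proof}

\subsection{Phase mixing in the condensate}
Lemma \ref{diss} gives $\|S\|\le CY\dd$, and \eqref{dint} just fails to make this integrable. The next proposition improves the bound.

\begin{proposition}\label{source}
For all $T\ge C$,
\[
\int_T^{2T}\|S\|\,dt\le C_AYT^{-1/100}+CY\int_T^{2T}\|\Ft\|\,dt .
\]
\end{proposition}
\begin{proof}
Let $I=[T,2T]$ and $s=T^{-0.46}$. Recall that $\eps\le0.0025$. By \eqref{mass} and Proposition \ref{decay}, for $t\in I$,
\begin{equation}\label{mass2}
\sqrt H\le Cs,\qquad\int_{\cC\setminus B_s}|\Fb-m|\,dq+\Big|\int_{B_s}n\,dq-\rho\Big|\le CT^{-0.06}.
\end{equation}

{\bf (1) Outside the condensate.} Let $\mathcal A=\cC\setminus B_s$ if $\rho>0$, and $\mathcal A=\cC$ if $\rho=0$. By \eqref{dual} and Lemma \ref{diss},
\[
\Big\|\int_{\mathcal A}h\,\Gamma_qJ(\Fb)\,dq\Big\|\le C\dd_0\Big(\int_{\mathcal A}n|h|_N^2\,dq\Big)^{1/2}+CY\|\Ft\| .
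\]
Where $n>\tau$, either $n\le2|\Fb-m|$ or $|q-U|\le C\tau^{-1/2}$. So \eqref{mass2} gives $\int_{\mathcal A\cap\{n>\tau\}}n\le C(T^{-0.06}+\tau^{-1/2})$. Where $n\le\tau$, we use $n\le\tau^2/n$. With $\tau=T^{1/3}$ and both bounds of \eqref{hbound}, we get
\[
\int_I\int_{\mathcal A}n|h|_N^2\,dqdt\le CY^2\big(\tau^2+T^{0.94}+T\tau^{-1/2}\big)\le CY^2T^{0.94}.
\]
By \eqref{dint}, the term with $\dd_0$ has integral at most $CYT^{-0.03+5\eps}\le CYT^{-1/100}$. This completes the proof if $\rho=0$.

{\bf (2) Separation of variables.} Let $\rho>0$. On $B_s$ we use $hJ(\Fb)=h\,\rr(\Fb)+\Ft\,\bb(\Fb)$. The first term contributes $O(YTs^3)=O(YT^{-0.38})$ to $\int_I\|S\|$.

For the second, let $\chi_0,\dots,\chi_4$ be the functions $1$, the components of $(q-U)/s$, and $\omega/s^2$. They form a basis of $\cN$ and are bounded on $B_s$. Write $\Phi=\sum c_i(t)\chi_i$. By \eqref{Phi} and \eqref{mass2}, $|c_i|\le Cs^2$ for $i\ge1$. Lemma \ref{diss} gives $\int_{B_s}n|\Phi|\le C(\dd+s^3)$, and $\int_{B_s}n\ge\rho/2$ by \eqref{mass2}. Hence $|c_0|\le C(\dd+s^2)$, and
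\begin{equation}\label{Phis}
|\Phi|+[\bb(\Fb)]_q\le C(\dd+s^2)\qquad\text{on }B_s .
\end{equation}
Now we apply $\Gamma_q$ to \eqref{bexp}. By Lemma \ref{holder}, we may replace $(\vartheta/\Phi)\,\Gamma_q\rr(M)$ and $\Gamma_q(\bb'(M)(\Fb-M))$ by their values at $q=U$. In the norm $\|\cdot\|$, this gives
\[
\Gamma_q\bb(\Fb)=\sum_{i=0}^4\chi_i(q)\,\Xi_i(t)+O\big(s^{1/3}(\dd^{1-2\eps}+s^2)\big),\qquad\|\Xi_i\|\le C(\dd+s^2),
\]
where the functions $\Xi_i$ do not depend on $q$ or $x$. By \eqref{dint}, the error contributes $O(Ys^{1/3}T^{0.08})=O(YT^{-0.07})$. We are left with
\begin{equation}\label{left}
\sum_{i=0}^4\int_I\big(\dd_0+s^2+\|\Ft\|\big)\,|\varrho_i|_N\,dt,\qquad\varrho_i=\int_{B_s}\chi_i\Ft\,dq .
\end{equation}

{\bf (3) Velocity averaging.} By \eqref{JF}, $\cT\Ft=\int\big(\widetilde{\WW\Ft}+\Ft\,\bb(\Fb)\big)d\Lambda_q$. So, by \eqref{hbound} and \eqref{Phis}, on $B_s$ we have
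\[
|\Ft|_N\le CYn,\qquad|\cT\Ft|_N\le Cn\big(\|\Ft\|+Y(\dd+s^2)\big).
\]
Proposition \ref{height} and the mass bound give $\|n\|_{L^2(\cC)}\le C_AT^{3/4}$. Therefore, by Lemma \ref{transport}(1),
\[
\|\varrho_i\|_{L^2(I;H^N)}\le C_A\,s\,T^{3/4}\,Y\,(1+T^{5\eps}+Ts^2)\le C_AYT^{0.37}.
\]
On the other hand, $\|\dd_0+s^2\|_{L^2(I)}\le CT^{-0.42}$ and $|\varrho_i|_N\le CY$. Thus \eqref{left} is at most $C_AYT^{-0.05}+CY\int_I\|\Ft\|\,dt$.
\end{proof}

\section{Global existence and condensation}\label{sec:glo}
We now prove Theorem \ref{main}.

\subsection{Global existence}
Assume \eqref{boot} on $[0,T_*]$. By Duhamel's formula for \eqref{system} and Proposition \ref{prop},
\[
Y\le C\eta+C\int_0^{T_*}\|S\|\,dt .
\]
We use \eqref{short} on $[0,T_0]$, and Proposition \ref{source} on the dyadic intervals after $T_0$. This gives
\[
Y\le Ce^{CT_0}\eta+C_AT_0^{-1/100}Y+CY^2 .
\]
We take $\delta$ so small that the last term is at most $Y/4$, and that Proposition \ref{thermal} gives $\|F-m\|_{\infty,N}\le\delta_1/2$. This choice does not depend on $A$. We then take $T_0=T_0(A)$ so large that the middle term is at most $Y/4$. It follows that $Y\le C_A\eta\le\delta/2$, if $\eta$ is small.

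Both inequalities of \eqref{boot} are thus strictly improved. By continuity they hold on the whole interval of existence. By Proposition \ref{height} and \eqref{hbound}, $\|F(t)\|_X\le C_A(1+t)^{3/2}$ there. So the solution is global by Proposition \ref{local}, and all the previous estimates hold with $T_*=\infty$.

\subsection{Rates}
Statement (2) follows from Proposition \ref{decay} and \eqref{mass}. The upper bound in (3) was just proved. Let $\rho>0$, and take $s=L\sqrt H$ in \eqref{mass} with a large fixed $L$. For large $t$ we get $\int_{B_s}n\ge\rho/2$, so that $\sup F\ge cH^{-3/2}$. Together with the upper bounds on $H$ and on $\sup F$, this gives the two lower bounds in (3).

\subsection{Convergence at every point}
Let $s=t^{-1/4}$. By \eqref{mass}, $\int\Fb\psi\,dp\to\int m\psi\,dp+\rho\psi(U)$. The function $\int\Ft\psi\,dp$ is bounded in $H^N$, which embeds compactly into $C(\T^3)$. It therefore suffices to prove that its Fourier coefficients tend to zero. Let $F^k$ denote the $k$-th Fourier coefficient of $F$ in $x$. By \eqref{mass} and the continuity of $\psi$, the claim reduces to
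\begin{equation}\label{goal}
\int_{B_s}F^k(t,q)\,dq\to0\qquad(k\ne0).
\end{equation}

Fix a large $T_1$, and put
\[
\lambda=\int_{T_1}^\infty\mathsf e\,dt,\qquad\mathsf w(t,q)=\exp\int_{T_1}^t(\beta_1+\beta_2)\,dt',\qquad\mathsf z(t,q)=e^{-2\pi\mathrm i(t-T_1)k\cdot\hat q}.
\]
By \eqref{neq} and \eqref{beta},
\[
n(t)\exp\Big(-\int_{T_1}^t\frac Rn\,dt'\Big)=n(T_1)\,\mathsf w\,e^{O(\lambda)} .
\]
In particular $\mathsf w\le Cn(t)$. Integrating \eqref{heq} from $T_1$, we then find
\[
F^k(t,q)=\mathsf w\,\mathsf z\,F^k(T_1,q)+O\big(\lambda\,n(t,q)\big).
\]
The function $F^k(T_1,\cdot)$ is continuous at $U$, and $\lambda\to0$ as $T_1\to\infty$. So \eqref{goal} follows once we show that $\mathcal I(t)=\int_{B_s}\mathsf w\,\mathsf z\,dq\to0$ for fixed $T_1$.

Choose $y=O(1/t)$ such that $(t-T_1)\,y\cdot\nabla_q(k\cdot\hat q)=\frac12$ at $q=U$. Then $\mathsf z(t,q+y)=-\mathsf z(t,q)+o(1)$ on $B_s$. By \eqref{Phi}, $|\nabla\beta_1(t',\cdot)|\le C(\sqrt{H(t')}+s)$ on $B_{2s}$. With \eqref{beta} and \eqref{dint}, this gives for $q\in B_s$
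\[
\Big|\log\frac{\mathsf w(t,q+y)}{\mathsf w(t,q)}\Big|\le\frac Ct\int_0^t(\sqrt H+s)\,dt'+Ct^{-1/3+7\eps}\to0 .
\]
Finally, the integral of $\mathsf w\le Cn$ over $B_{2s}\setminus B_{s/2}$ tends to zero, by \eqref{mass}. The change of variables $q\mapsto q+y$ therefore gives $\mathcal I(t)=-\mathcal I(t)+o(1)$. This proves (1), and completes the proof of Theorem \ref{main}. \qed

\end{document}
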